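\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\begin{document}

\begin{flushleft}
{\Large\bf Quantitative formulae for the spectral measure of a canonical system}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

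{\small\noindent
\textbf{Abstract.}
Let $\mu_H$ be the spectral measure of a two-dimensional canonical system $y'=zJHy$. Its Poisson integral on the imaginary axis is known up to universal constants. We prove pointwise two-sided estimates for $\mu_H$ itself, explicit in $H$ and free of regularity assumptions. The first determines $\mu_H([-r,r])$ up to a dilation of $r$ and an arbitrarily small error in the exponent, and up to constants whenever this function is doubling. The second determines the mass of dyadic intervals on either half-axis, up to a fixed enlargement of the interval and constants in the exponent. An example shows that some loss in the exponent is unavoidable.\\
For Sturm--Liouville operators we obtain exact formulae for the local dimensions, and hence for the packing dimension, of the spectral measure in terms of solutions at real energies. We also characterize rapid decay of one-sided tails of $\mu_H$.
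\\[3mm]
\textbf{AMS MSC 2020:} 34B20, 34C10, 34L05, 34L40\\
\textbf{Keywords:} Canonical system, spectral measure, subordinacy, packing dimension, taut string
}

\section{Introduction}

This paper concerns the \textit{canonical system}
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\qquad t\in[a,b),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
with boundary condition $(1,0)y(a)=0$. By a \textit{Hamiltonian} we mean a function $H\in L^1_{\rm loc}([a,b),\R^{2\times2})$ such that
\begin{itemize}
\item[$\rhd$] $H(t)$ is positive semi-definite and nonzero for a.e.\ $t$;
\item[$\rhd$] no nonzero constant vector is annihilated by $H(t)$ for a.e.\ $t$;
\item[$\rhd$] $\int_a^b\tr H(t)\dd t=\infty$.
\end{itemize}
The Weyl coefficient of \eqref{sys} is a Herglotz function,
\[
q_H(z)=\alpha_H+\beta_Hz+\int_\R\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\dd\mu_H(x),
\]
and $\mu_H$ is the \textit{spectral measure}. Sturm--Liouville operators, Jacobi matrices and Krein strings are special cases \cite{Rem}. The direct spectral problem asks how $\mu_H$ can be read off from $H$. Write
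\[
H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},\qquad
\Omega(s,t)=\begin{pmatrix}\omega_1(s,t)&\omega_3(s,t)\\\omega_3(s,t)&\omega_2(s,t)\end{pmatrix}:=\int_s^tH(u)\dd u,
\]
and $\omega_j(t):=\omega_j(a,t)$. Let $\hat t(r)$ be the solution of $\det\Omega(a,t)=1/r^2$. Building on work of Langer, Pruckner and Woracek \cite{LPW}, Reiffenstein \cite[Theorem 1.1]{Rei} proved that
\begin{equation}\label{rei}
r\IM q_H(ir)\asymp P(r):=\frac1{\omega_2(\hat t(r))},\qquad r>0,
\end{equation}
with universal constants. Here $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

The left side of \eqref{rei} equals $\beta_Hr^2+\int\frac{r^2}{x^2+r^2}\dd\mu_H(x)$. Hence $P(r)$ is, up to a constant, an upper bound for
\[
\tilde\mu_H(r):=\mu_H([-r,r]).
\]
It is not a lower bound, since the mass responsible for $P(r)$ may lie far outside $[-r,r]$. Moreover, $P(r)$ never decays faster than $r^2$ as $r\to0$, and it does not distinguish the positive from the negative half-axis.

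Our first main result determines $\tilde\mu_H$. The point is to take the determinant not over $(a,t)$, but only over the last stretch on which $\omega_2$ has doubled.

\begin{theorem}\label{A}
Let $H$ be a Hamiltonian. Call $[s,t]\subseteq[a,b)$ a \emph{block} if $\omega_2(t)\le2\omega_2(s)$, and set\footnote{Here $\inf\emptyset:=b$ and $1/\infty:=0$. The function $M$ is nondecreasing, and $M\le P$.}
\[
\tau(r):=\inf\Big\{t\ \Big|\ \det\Omega(s,t)\ge\frac1{r^2}\text{ for some block }[s,t]\Big\},\qquad M(r):=\frac1{\omega_2(\tau(r))}.
\]
There are universal constants $C$ and $R_0$ such that, for all $r>0$ and $R\ge R_0$,
\begin{equation}\label{A1}
\frac{\tilde\mu_H(r/R)}{P(r)}\lesssim\Big(\frac{M(r)}{P(r)}\Big)^{1-\frac CR},\qquad
\frac{\tilde\mu_H(Rr)}{P(r)}\gtrsim\Big(\frac{M(r)}{P(r)}\Big)^{1+\frac C{\log R}}.
\end{equation}
The implicit constants in \eqref{A1} are universal.

If one of the functions $\tilde\mu_H$, $M$ is doubling\footnote{A function $F$ is doubling in a range of $r$ if $F(r)>0$ and $F(2r)\lesssim F(r)$ there.} for $r\to0$, for $r\to\infty$, or on $(0,\infty)$, then in the same range
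\begin{equation}\label{A2}
\mu_H([-r,r])\asymp\frac1{\omega_2(\tau(r))}.
\end{equation}
\end{theorem}

The error in the exponent cannot be removed. Example \ref{ex} shows this for $M$, and also for every other formula that is insensitive to replacing $H$ by a comparable Hamiltonian.

\subsection*{Intervals away from the origin}

The mass of $[r/2,2r]$ may be an arbitrarily small fraction of $\tilde\mu_H(2r)$, and it depends on the sign of $h_3$. We describe it as a tunnelling probability: the system has to reach the first place $T(r)$ at which it resonates with energies of size $+r$, and the cost of getting there is a product of determinants.

\begin{definition}\label{Pi}
Fix $r>0$. Put $t_0:=a$, and let $t_j>t_{j-1}$ be the first point with $\det\Omega(t_{j-1},t_j)=1/r^2$. If there is no such point, put $t_j:=b$ and stop. Set
\[
\Pi(r,t):=\prod_{j\ge1:\ t_j<t}r^2\det\Omega\big(t_{j-1},\min\{t_{j+1},t\}\big),\qquad t\in[a,b),
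\]
and $\Pi(r,b):=\infty$. The function $\Pi(r,\cdot)$ is continuous and nondecreasing on $[a,b)$. It equals $1$ up to $t_1=\hat t(r)$.
\end{definition}

Resonances are detected by pulling a string taut in a tube around the plane curve $(\omega_2,\omega_3)$. The objects in the next definition are shown to be well defined in Section \ref{S3}.

\begin{definition}\label{N}
Fix $r>0$ and $t\in[a,b)$, and put $L:=\omega_2(t)$. Define $V$ on $[0,L]$ by $V(\omega_2(s))=\omega_3(s)$. Let $\upsilon\ge0$ be the image of the measure $h_1(s)\dd s$ on $[a,t]$ under $\omega_2$, minus $V'(x)^2\dd x$. The \emph{taut string} $\Phi$ is the minimizer of $\int_0^L\Phi'^2$ subject to $|\Phi-V|\le1/r$ and $\Phi=V$ at $0$ and $L$. Set
\[
\mathfrak a:=r^2\big(\upsilon+(\Phi'-V')^2\dd x\big)+r(\Phi'')_+,\qquad \mathfrak b:=r(\Phi'')_-.
\]
An interval $[x_0,x_3]\subseteq(0,L)$ is \emph{critical} if there are $x_0<x_1\le x_2<x_3$ with
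\begin{equation}\label{crit}
\mathfrak a([x_1,x_2])>\frac{200}{x_1-x_0}+\frac{200}{x_3-x_2}+\frac{\mathfrak b([x_0,x_3])}{200}.
\end{equation}
Let $N(r,t)$ be the largest number of pairwise disjoint critical intervals; it is $0$ if $L=0$. Finally, with $\kappa:=3\cdot10^4$, set
\[
T(r):=\sup\big\{t\in[a,b)\ \big|\ N(\kappa r,t)\le N(r/\kappa,t)\big\},\qquad \Pi(r):=\Pi(r,T(r)).
\]
\end{definition}

None of these quantities requires solving a differential equation. Our second main result is the following.

\begin{theorem}\label{B}
There are universal constants $c,C>0$ and $R>1$ such that, for every Hamiltonian $H$ and every $r>0$,
\begin{equation}\label{B1}
\mu_H\big([r/2,2r]\big)\lesssim\frac{P(r)}{\Pi(r)^{c}},\qquad
\mu_H\big([r/R,Rr]\big)\gtrsim\frac{P(r)}{\Pi(r)^{C}}.
\end{equation}
The implicit constants are universal.
\end{theorem}

Replacing $h_3$ by $-h_3$ reflects $\mu_H$, so the negative half-axis is covered as well. We have not tried to optimize any of the numerical constants.

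\subsection*{Sturm--Liouville operators}

Consider $-(py')'+qy=zwy$ on $[a,b)$, with real $1/p,q,w\in L^1_{\rm loc}[a,b)$ and $w>0$. Assume limit point case at $b$ and impose $y(a)=0$. Let $c(\xi,\cdot)$ and $s(\xi,\cdot)$ be the solutions for $z=\xi$ with $(y,py')(a)=(1,0)$ and $(0,1)$, respectively. Let $\mu$ be the measure of the Weyl coefficient $m$. For $\xi\in\R$ one has (see \cite[Section 1]{Rei})
\[
m(z)=q_{H_\xi}(z-\xi),\qquad H_\xi=w\begin{pmatrix}c(\xi,\cdot)^2&-c(\xi,\cdot)s(\xi,\cdot)\\-c(\xi,\cdot)s(\xi,\cdot)&s(\xi,\cdot)^2\end{pmatrix}.
\]
Thus Theorem \ref{A} describes the mass of every interval by the solutions at its midpoint.

\begin{theorem}\label{SL}
Let $\|\cdot\|_{u,t}$ and $(\cdot,\cdot)_{u,t}$ refer to $L^2((u,t),w\dd x)$, and abbreviate $c=c(\xi,\cdot)$, $s=s(\xi,\cdot)$. Let $\tau_\xi(r)$ be the infimum of those $t$ for which some $u\in[a,t]$ satisfies
\[
\|s\|_{u,t}\le\|s\|_{a,u},\qquad \|c\|_{u,t}^2\|s\|_{u,t}^2-(c,s)_{u,t}^2\ge\frac1{r^2}.
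\]
Then, for every $\xi\in\R$,
\begin{equation}\label{dim}
\limsup_{r\to0}\frac{\log\mu([\xi-r,\xi+r])}{\log r}=\limsup_{r\to0}\frac{\log\|s\|^2_{a,\tau_\xi(r)}}{\log(1/r)}\in[0,\infty],
\end{equation}
and the same holds with $\liminf$ on both sides.
\end{theorem}

The upper and lower packing dimensions of $\mu$ are the $\mu$-essential supremum and infimum of the left side of \eqref{dim}, see \cite[Section 2.1]{JLT}. So \eqref{dim} is an exact subordinacy criterion for packing dimension.

\subsection*{Historical remarks}

Jitomirskaya and Last \cite{JL} determined $|m|$ up to constants, which characterizes the Hausdorff dimension of $\mu$. The Gram determinant was brought in by Killip, Kiselev and Last \cite{KKL}; see \cite{DT} for the resulting formula for $\IM m$ in the discrete case. The papers \cite{LPW,Rei} treat canonical systems and pass to $\mu_H$ by Abelian--Tauberian theorems. This yields integrability and $\limsup$ conditions for $\tilde\mu_H$ at infinity.

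Pointwise lower bounds are harder to get. Jitomirskaya, Liu and Tcheremchantsev \cite{JLT} showed that $r\IM m(\xi+ir)\gtrsim r^\varsigma$ with $\varsigma<2$ bounds the left side of \eqref{dim} by $2\varsigma/(2-\varsigma)$. Precise results are known under further hypotheses, for instance regular variation \cite{KW,ELW} or quasi-periodicity \cite{LYZ}. For orthogonal polynomials with a doubling measure, Christoffel functions are comparable to masses of intervals \cite{MT}. We know of no earlier pointwise two-sided estimate valid for all $H$.

Several tools are borrowed. Geometric subdivision along a diagonal entry of $\Omega$ underlies the discreteness criterion of Romanov and Woracek \cite{RW}. The partition in Definition \ref{Pi} was used by Langer, Reiffenstein and Woracek to estimate monodromy matrices; see the survey \cite{ReW}. Section \ref{S3} uses the passage to generalized indefinite strings \cite{EK}, Pr\"ufer angles as in \cite{RS}, and Maz'ya's truncation method \cite{Maz}. Taut strings are familiar from statistics \cite{DK}. Detecting spectrum by zeros of a Wronskian is the idea of renormalized oscillation theory \cite{GST}. The upper bound in \eqref{B1} is of Combes--Thomas type \cite{CT}.

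\subsection*{Structure of the paper}

Section \ref{S2} contains the proofs of Theorems \ref{A} and \ref{SL}, and the example showing that a loss is necessary. In Section \ref{S3} we compare $N(r,t)$ with the Pr\"ufer angle. Theorem \ref{B} is proved in Section \ref{S4} and applied there to one-sided tails. Section \ref{S5} treats Krein strings.

\subsection*{Notation associated to Hamiltonians}

The letters $c,C$ denote positive constants that may change from line to line. Since $\IM q_H(ir)/r$ is nonincreasing, \eqref{rei} gives
\begin{equation}\label{MP}
M(\rho)\le P(\rho)\lesssim(\rho/r)^2P(r),\qquad\rho\ge r.
\end{equation}
Let $y(t,z)=(y_1,y_2)^\top$ be the solution of \eqref{sys} with $y(a,z)=e_2:=(0,1)^\top$, and put
\[
K_t(z,w):=\int_a^ty(s,w)^*H(s)y(s,z)\dd s.
\]
Then $K_t(0,0)=\omega_2(t)$, and differentiation shows that
\begin{equation}\label{lag}
y(t,w)^*Jy(t,z)=(\overline w-z)K_t(z,w).
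\end{equation}
In particular, $y_1(t,z)=-zK_t(z,0)$ and $\IM(y_2\overline{y_1})=\IM z\cdot K_t(z,z)$. Write $\|f\|^2=\int_a^bf^*Hf$. We use two standard facts, see \cite[Chapter 3]{Rem} and \cite[Section 2.1]{LPW}.
\begin{itemize}
\item[(W)] Let $\omega_2(t)>0$ and $\IM z>0$. The Weyl disk at $(t,z)$ has diameter $1/(\IM z\cdot K_t(z,z))$, which tends to $0$ as $t\to b$. It contains $q_H(z)$ and $q_t(z)$, where $q_t$ is the Weyl coefficient of the problem on $[a,t]$ with boundary condition $y_1(t)=0$. The measure of $q_t$ is carried by the zeros of $y_1(t,\cdot)$.
\item[(U)] For $f$ with compact support in $[a,b)$ put $(Uf)(x):=\int_a^by(s,x)^\top H(s)f(s)\dd s$. Then $\|Uf\|_{L^2(\mu_H)}\le\|f\|$. Suppose that, in addition, $f$ is absolutely continuous, $f_1(a)=0$, and $f'=JHg$ with $g$ compactly supported and $\|g\|<\infty$. Then equality holds, and $(Ug)(x)=x(Uf)(x)$. Finally, $\mu_H(\{x\})=1/K_b(x,x)$.
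\end{itemize}

\section{On the distribution function of the spectral measure}\label{S2}

All our lower bounds come from approximate eigenfunctions.

\begin{lemma}\label{quasi}
Let $f,g$ be as in \textup{(U)} and supported in $[a,t]$. Suppose that $\|f\|>0$ and $\|g-\xi f\|\le d\|f\|$, where $\xi\in\R$. Then, for $d'>d$ and $I=[\xi-d',\xi+d']$,
\[
\mu_H(I)\ge\frac{1-(d/d')^2}{\max_{x\in I}K_t(x,x)}.
\]
\end{lemma}
\begin{proof}
By (U) we have $\int|Uf|^2\dd\mu_H=\|f\|^2$ and $\int(x-\xi)^2|Uf|^2\dd\mu_H\le d^2\|f\|^2$. Hence $\int_I|Uf|^2\dd\mu_H\ge(1-(d/d')^2)\|f\|^2$. Now use $|Uf(x)|^2\le K_t(x,x)\|f\|^2$.
\end{proof}

The next lemma is the core of Theorem \ref{A}. Before the time $\tau(r)$, the system is a perturbation of the iteration of one fixed matrix.

\begin{lemma}\label{core}
Let $t\in(a,b)$ satisfy $t\le\tau(r)$ and $\omega_2(t)>0$, and set
\[
S:=1+r\int_r^\infty\log^+\big(\omega_2(t)M(\rho)\big)\frac{\dd\rho}{\rho^2}.
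\]
Then, for real $x$ and with universal constants,
\begin{align}
K_t(x,x)&\lesssim\omega_2(t)e^{CS},&&|x|\le2r,\label{core1}\\
K_t(x,0)&\gtrsim\omega_2(t)e^{-CS|x|/r},&&|x|\le cr.\label{core2}
\end{align}
\end{lemma}
\begin{proof}
We proceed in three steps.
\Step1 Choose $t=s_0>s_1>\dots$ with $\omega_2(s_k)=2^{-k/2}\omega_2(t)$, and put $\delta_k:=\sqrt{\det\Omega(s_{k+2},s_k)}$. Each $[s_{k+2},s_k]$ is a block. Hence $\delta_k\le1/r$, since otherwise a slightly shorter block would contradict $t\le\tau(r)$.

If $\delta_k\ge1/\rho$, then $\tau(\rho)\le s_k$, and so $2^{k/2}\le\omega_2(t)M(\rho)$. Therefore
\begin{equation}\label{sumdelta}
\sum_{k\ge0}\delta_k=\int_r^\infty\#\{k\mid\delta_k\ge1/\rho\}\frac{\dd\rho}{\rho^2}\le\frac{3S}r.
\end{equation}
Let $\ell_k:=\omega_2(s_{k+1},s_k)=\sqrt2\,\ell_{k+1}$ and $\gamma_k:=\omega_3(s_{k+1},s_k)/\ell_k$. We have $\Omega(s_{k+1},s_k)\ge\ell_k(\gamma_k,1)^\top(\gamma_k,1)$. Adding two such inequalities and taking determinants gives
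\begin{equation}\label{slope}
\ell_{k+1}|\gamma_k-\gamma_{k+1}|\le\delta_k.
\end{equation}

\Step2 Let $|x|\le2r$ and $\eps_k:=|x|\delta_k\le2$. On $[s_{k+1},s_k]$ we use the coordinates
\[
p(s):=K_s(x,0)/\ell_k,\qquad u(s):=y_2(s,x)+\gamma_ky_1(s,x),
\]
so that $y_1=-x\ell_kp$. Set
\[
\tilde h_1:=\ell_k(h_1-2\gamma_kh_3+\gamma_k^2h_2),\qquad\tilde h_2:=h_2/\ell_k,\qquad\tilde h_3:=h_3-\gamma_kh_2.
\]
From \eqref{sys} we get
\begin{gather}
p'=\tilde h_2u-x\tilde h_3p,\qquad u'=x\tilde h_3u-x^2\tilde h_1p,\nonumber\\
y^\top Hy=\ell_k\big(\tilde h_2u^2-2x\tilde h_3pu+x^2\tilde h_1p^2\big).\label{energy}
\end{gather}
On this interval $\int\tilde h_2=1$ and $\int\tilde h_1=\det\Omega(s_{k+1},s_k)\le\delta_k^2$. Since $\tilde h_3^2\le\tilde h_1\tilde h_2$, also $\int|\tilde h_3|\le\delta_k$. By Gronwall's inequality, the propagator of $(p,u)^\top$ is bounded on the interval, and across the whole interval it equals $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)+O(\eps_k)$. By \eqref{slope}, the change from the $(k+1)$-st to the $k$-th coordinates has matrix $\operatorname{diag}(2^{-1/2},1)+O(\eps_k)$.

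Let $X_k=(p_k,u_k)^\top$ be the value at $s_k$ in the $k$-th coordinates. We have shown that
\begin{equation}\label{rec}
X_k=\big(A+O(\eps_k)\big)X_{k+1},\qquad A=\begin{pmatrix}2^{-1/2}&1\\0&1\end{pmatrix}.
\end{equation}
Let $s_\infty:=\lim s_k$. Then $h_2=h_3=0$ a.e.\ on $(a,s_\infty)$, so $y(s_\infty,x)=e_2$. The equation
\[
K_s(x,0)=\int_{s_\infty}^s\big(h_2(v)y_2(v,x)-xh_3(v)K_v(x,0)\big)\dd v
\]
shows that $K_{s_k}(x,0)/\omega_2(s_k)\to1$. Thus $p_k\to2+\sqrt2$, and $\gamma_ky_1(s_k,x)=-x\omega_3(s_{k+1},s_k)p_k\to0$. Hence $X_k\to(2+\sqrt2,1)^\top$.

\Step3 There is a norm on $\R^2$ in which $A$ is a contraction. So \eqref{rec} and \eqref{sumdelta} give $|X_k|\lesssim e^{CS}$. By \eqref{energy}, the interval $[s_{k+1},s_k]$ contributes $O(\ell_k|X_{k+1}|^2)$ to $K_t(x,x)$. Summing over $k$ proves \eqref{core1}.

Consider the cone $\{u>0,\ 1\le p/u\le4\}$. It contains $X_k$ for large $k$, and $A$ maps it into $\{1.7\le p/u\le3.9\}$ without changing $u$. Suppose $|x|\le cr$ with $c$ small, so that all $\eps_k\le c$. Then \eqref{rec} shows that all $X_k$ lie in the cone and that $u_k\ge e^{-C\eps_k}u_{k+1}$. Therefore
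\[
K_t(x,0)=\ell_0p_0\ge\ell_0u_0\ge\ell_0\exp\Big(-C\sum_k\eps_k\Big),
\]
and \eqref{core2} follows from \eqref{sumdelta}.
\end{proof}

We obtain a sharper form of Theorem \ref{A}, in which the error is governed by the growth of $M$ just above $r$.

\begin{proposition}\label{sharp}
If $M(r)=0$, then $\tilde\mu_H(cr)=0$. If $M(r)>0$, set
\[
E(r):=\int_1^\infty\log\frac{M(vr)}{M(r)}\,\frac{\dd v}{v^2}.
\]
Then, with universal constants,
\begin{equation}\label{sharp1}
\tilde\mu_H(\eps r)\lesssim M(r)e^{C\eps E(r)}\quad(0<\eps\le c),\qquad
\tilde\mu_H(2r)\gtrsim M(r)e^{-CE(r)}.
\end{equation}
\end{proposition}
\begin{proof}
Apply (U) to $f=e_2\mathbf 1_{[a,t]}$. This gives $\int K_t(x,0)^2\dd\mu_H(x)\le\omega_2(t)$. For $t$ as in Lemma \ref{core}, it follows that
\[
\tilde\mu_H(\eps r)\lesssim e^{C\eps S}/\omega_2(t).
\]
Let $t\uparrow\tau(r)$. If $M(r)>0$, then $S\le1+E(r)$, and the upper bound follows. If $M(r)=0$, then $\omega_2(t)\to\infty$, while $S\le C+\log^+(\omega_2(t)P(r))$ by \eqref{MP}. The right side then tends to $0$, provided that $c$ is small.

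We turn to the lower bound. If $\tau(r)=b$, then $M(r)=\mu_H(\{0\})$ and there is nothing to prove. Otherwise, by compactness, there is a block $[s,t]$ with $t=\tau(r)$ and $\det\Omega(s,t)\ge1/r^2$. With $e_1=(1,0)^\top$, put
\[
g:=-\Omega(s,t)^{-1}e_1\,\mathbf 1_{[s,t]},\qquad f(u):=e_2+\int_a^uJHg.
\]
Then $f=e_2$ on $[a,s]$ and $f=0$ on $[t,b)$. Moreover,
\[
\|g\|^2=\frac{\omega_2(s,t)}{\det\Omega(s,t)}\le r^2\omega_2(s)\le r^2\|f\|^2.
\]
Apply Lemma \ref{quasi} with $\xi=0$, $d=r$, $d'=2r$, and then \eqref{core1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first prove \eqref{A1}, and then \eqref{A2}.
\Step1 We may assume $M(r)>0$. Put $\Lambda:=\log(P(r)/M(r))\ge0$. By \eqref{MP} we have $E(r)\le\Lambda+C$. So the first relation in \eqref{A1} follows from \eqref{sharp1} with $\eps=1/R$.

For the second one, let $R':=R/2\ge e$. Since $M$ is nondecreasing, for $v\ge1$,
\[
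\int_r^{R'r}\log\frac{M(v\rho)}{M(\rho)}\frac{\dd\rho}\rho\le\log v\cdot\log\frac{M(vR'r)}{M(r)}\le\log v\cdot\big(\Lambda+2\log(vR')+C\big).
\]
Integrating against $\dd v/v^2$, we find $\rho\in[r,R'r]$ with $E(\rho)\le\Lambda/\log R'+C$. Then $\tilde\mu_H(Rr)\ge\tilde\mu_H(2\rho)\gtrsim M(r)e^{-C\Lambda/\log R}$.

\Step2 For $p\ge2$ write $F^{[p]}(r):=\sup_{\rho\ge r}(r/\rho)^pF(\rho)$. This is finite for $F=M$ and $F=\tilde\mu_H$. We claim that, with constants depending only on $p$,
\begin{equation}\label{env}
\tilde\mu_H^{[p]}(r)\asymp M^{[p]}(r),\qquad r>0.
\end{equation}
If $M(r)>0$, then $E(r)\le p+\log(M^{[p]}(r)/M(r))$. So Proposition \ref{sharp} gives, for a small universal $\eps$ and all $r$,
\begin{equation}\label{geo}
\tilde\mu_H(\eps r)\lesssim\sqrt{M(r)M^{[p]}(r)}\le M^{[p]}(r).
\end{equation}
This yields $\lesssim$ in \eqref{env}. Conversely, suppose $M^{[p]}(r)>0$, and choose $\rho\ge r$ with $(r/\rho)^pM(\rho)\ge\frac12M^{[p]}(r)$. Then $M^{[p]}(\rho)\le2M(\rho)$. Hence $E(\rho)\le p+1$ and $M(\rho)\lesssim\tilde\mu_H(2\rho)$, which yields $\gtrsim$.

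\Step3 Both $M$ and $\tilde\mu_H$ are $O(r^2)$ at infinity. So if one of them, say $F$, is doubling in one of the three ranges, then $F\asymp F^{[p]}$ there for some $p\ge2$.

If $F=M$, then $E$ is bounded in that range, and \eqref{sharp1} gives \eqref{A2}. If $F=\tilde\mu_H$, then \eqref{env} and \eqref{geo} give
\[
M^{[p]}(r)\asymp\tilde\mu_H(r)\asymp\tilde\mu_H(\eps r)\lesssim\sqrt{M(r)M^{[p]}(r)}.
\]
Hence $M\asymp M^{[p]}\asymp\tilde\mu_H$.
\end{proof}

\subsection*{Immediate consequences of Theorem \ref{A}}

\begin{proof}[Proof of Theorem \ref{SL}]
For $H=H_\xi$ we have $\tilde\mu_H(r)=\mu([\xi-r,\xi+r])$ and $1/M(r)=\|s\|^2_{a,\tau_\xi(r)}$. As $P(r)\le P(1)$ for $r\le1$, \eqref{A1} implies
\[
\tilde\mu_H(r/R)\lesssim M(r)^{1-C/R},\qquad\tilde\mu_H(Rr)\gtrsim M(r)^{1+C/\log R},
\]
with constants independent of $r\le1$. Take logarithms, let $r\to0$, and then let $R\to\infty$.
\end{proof}

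In \cite[Section 3.2]{Rei}, the growth of $\tilde\mu_H$ relative to a regularly varying function is characterized for indices below $2$. For index $2$, only a sufficient condition is given there. With $M$ in place of $P$ the restriction disappears.

\begin{corollary}
Let $g$ be regularly varying at infinity. As $r\to\infty$, we have $\tilde\mu_H=O(g)$ if and only if $M=O(g)$, and $\tilde\mu_H=o(g)$ if and only if $M=o(g)$.
\end{corollary}
\begin{proof}
If $p\ge2$ exceeds the index of $g$, then $g^{[p]}\asymp g$ at infinity. Now use \eqref{env}.
\end{proof}

\begin{example}\label{ex}
Let $0<\delta\le\frac14$, $n\ge1$ and $\gamma\in\{1,2\}$. Define
\[
H_\gamma(t):=\begin{cases}
\operatorname{diag}(\gamma e^{-2t},e^{2t}),&0\le t<n,\\
\operatorname{diag}(2\delta^{-2}e^{-2n},0),&n\le t<n+1,\\
\operatorname{diag}(0,1),&t\ge n+1.
\end{cases}
\]
Then $H_1\le H_2\le2H_1$. Let $|x|\le\frac12$ and $k:=\sqrt{1-\gamma x^2}$. On $[0,n]$,
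\[
y_1=-xe^t\,\frac{\sinh kt}k,\qquad y_2=e^{-t}\Big(\frac{\sinh kt}k+\cosh kt\Big).
\]
The spectrum consists of the zeros of $y_2(n+1,\cdot)$. In $[-\frac12,\frac12]$ these are the solutions of $1+k\coth(kn)=2x^2/\delta^2$. There are exactly two, $\pm x$, and for large $n$ they satisfy $\delta/2\le x\le2\delta$ and $k=1-\gamma\delta^2/2+O(e^{-n})$. Their mass is $1/K_b(x,x)\asymp e^{-2kn}$.

Blocks inside $[0,n]$ have $\det\Omega<1$, and the longest block ending at $n+1$ has $\det\Omega\ge1/(4\delta^2)$. So, for $2\delta\le r\le\frac12$ and large $n$,
\[
\tilde\mu_{H_\gamma}(r)\asymp e^{-(2-\gamma\delta^2)n},\qquad M(r)\asymp e^{-2n},
\]
while $P(r)$ does not depend on $n$. Taking $r=\frac12$ and $\delta=1/(4R)$, we see that the exponent $1-C/R$ in \eqref{A1} cannot be replaced by $1$ for any $R$.

Moreover, $\tilde\mu_{H_2}(2\delta)/\tilde\mu_{H_1}(\frac12)\to\infty$ as $n\to\infty$, however small $\delta$ is. Thus no expression that is stable, up to constants and a fixed dilation, under passing to a comparable Hamiltonian can determine $\tilde\mu_H$ up to constants and a fixed dilation. The same applies to the masses in Theorem \ref{B}.
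\end{example}

\section{Counting oscillations with a taut string}\label{S3}

For $\lambda\in\R$ write $y(t,\lambda)=|y|(-\sin\theta,\cos\theta)^\top$, with $\theta=\theta(t,\lambda)$ continuous and $\theta(a,\lambda)=0$. By \eqref{sys} and \eqref{lag},
\[
\partial_t\theta=\lambda\,\frac{y^\top Hy}{|y|^2},\qquad\partial_\lambda\theta=\frac{K_t(\lambda,\lambda)}{|y|^2}.
\]
So $\theta$ is nondecreasing in $t$ for $\lambda>0$, and strictly increasing in $\lambda$ if $\omega_2(t)>0$.

A single eigenvalue may carry all the mass of $[r/2,2r]$. It is therefore essential that the following comparison has no error in the count.

\begin{proposition}\label{count}
For all $r>0$ and $t\in[a,b)$,
\[
\Big\lfloor\frac{\theta(t,10^{-4}r)}\pi\Big\rfloor\le N(r,t)\le\frac{\theta(t,10^4r)}\pi.
\]
\end{proposition}
\begin{proof}
If $L=\omega_2(t)=0$, all three terms vanish. Let $L>0$. We write $W^{1,2}$ and $W_0^{1,2}$ for the real Sobolev spaces.

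\Step1 We pass to the variable $x=\omega_2(s)$. The inequality $\omega_3(s,s')^2\le\omega_1(s,s')\omega_2(s,s')$ shows that $V$ is well defined. It also bounds the sums $\sum|\Delta V|^2/\Delta x$ over partitions of $[0,L]$, so $V\in W^{1,2}(0,L)$. We have $h_3=V'(\omega_2)h_2$ a.e., and $h_3^2\le h_1h_2$ gives $\upsilon\ge0$.

Fix $\lambda>0$. Since $|y_1(s')-y_1(s)|^2\le\lambda^2\omega_2(s,s')\int_s^{s'}y^\top Hy$, we likewise have $y_1(\cdot,\lambda)=f\circ\omega_2$ with $f\in W^{1,2}(0,L)$. The first row of \eqref{sys} says that $-\lambda y_2=(f'+\lambda V'f)\circ\omega_2$ a.e.\ on $\{h_2>0\}$. Insert this and the second row into $\int_a^t(y_2\cdot\varphi\circ\omega_2)'=0$, where $\varphi\in W^{1,2}_0(0,L)$. The result is
\begin{equation}\label{weak}
Q_\lambda(f,\varphi):=\int f'\varphi'\dd x+\lambda\int V'(f\varphi)'\dd x-\lambda^2\int f\varphi\dd\upsilon=0.
\end{equation}
We abbreviate $Q_\lambda(g):=Q_\lambda(g,g)$.

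\Step2 The taut string exists and is unique, because it minimizes a strictly convex coercive functional over a closed convex set. Put $D:=\Phi-V$. One-sided variations show that $\Phi''\le0$ on $\{D<1/r\}$ and $\Phi''\ge0$ on $\{D>-1/r\}$. Hence $\Phi''$ is a measure, and $(\Phi'')_\pm$ is carried by the compact set $\{D=\pm1/r\}\subseteq(0,L)$. For $g\in W_0^{1,2}(0,L)$, integration by parts gives
\begin{equation}\label{Q}
Q_\lambda(g)=\int g'^2\dd x-\lambda\int D'(g^2)'\dd x-\lambda\int g^2\dd\Phi''-\lambda^2\int g^2\dd\upsilon.
\end{equation}

\Step3 We prove the right inequality. Put $\eps:=1/1600$ and $\lambda:=r/\eps$. Let $[x_0,x_3]$ be critical. Let $\chi$ be the continuous function that equals $1$ on $[x_1,x_2]$, vanishes outside $(x_0,x_3)$, and is affine in between. Set
\[
u:=\eps+\tfrac12(1+rD)\in[\eps,2],\qquad g:=\chi\sqrt u.
\]
Then $u\ge1$ on the support of $(\Phi'')_+$, and $u=\eps$ on the support of $(\Phi'')_-$. Moreover,
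\begin{align*}
g'^2&\le4\chi'^2+\tfrac1{8\eps}r^2\chi^2D'^2,\\
rD'(g^2)'&=2ru\chi\chi'D'+\tfrac12r^2\chi^2D'^2\ge\tfrac14r^2\chi^2D'^2-16\chi'^2.
\end{align*}
Substituting in \eqref{Q} and using \eqref{crit}, we get
\[
\eps Q_\lambda(g)\le\frac{20}{x_1-x_0}+\frac{20}{x_3-x_2}+\eps\,\mathfrak b([x_0,x_3])-\frac18\mathfrak a([x_1,x_2])<0.
\]
It follows that $f$ has a zero in $[x_0,x_3]$. Indeed, otherwise \eqref{weak} with $\varphi=g^2/f$ would give $Q_\lambda(g)=\int(g'-gf'/f)^2\dd x\ge0$.

Thus $f$ has at least $N(r,t)$ zeros in $(0,L)$, in addition to the zero at $0$. Distinct zeros correspond to distinct values $\theta\in\pi\mathbb Z$, since $\theta$ can stay at a multiple of $\pi$ only while $h_2=0$. Hence $\theta(t,10^4r)\ge\theta(t,\lambda)\ge\pi N(r,t)$.

\Step4 Let $I\subseteq(0,L)$ be an open interval containing no critical interval. We show that
\begin{equation}\label{trace}
\int g^2\dd\mathfrak a\le3200\int g'^2\dd x+\int g^2\dd\mathfrak b,\qquad g\in W_0^{1,2}(I).
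\end{equation}
We may assume $g\ge0$. Let $j\in\mathbb Z$, and let $(x_0,x_3)$ be a component of $\{g>2^j\}$ that meets $\{g\ge2^{j+1}\}$. Let $x_1$ and $x_2$ be its first and last point with $g=2^{j+1}$. Then $4^j/(x_1-x_0)\le\int_{x_0}^{x_1}g'^2$, and similarly on $(x_2,x_3)$. The interval $[x_0,x_3]$ lies in $I$, so \eqref{crit} fails. Each point belongs to at most two of these closed intervals. Summing over the components gives
\[
4^j\mathfrak a(\{g\ge2^{j+1}\})\le200\int_{\{2^j<g<2^{j+1}\}}g'^2\dd x+\frac{4^j}{100}\mathfrak b(\{g\ge2^j\}).
\]
Now sum over $j$. Since $g^2\le16\sum_j4^j\mathbf 1_{\{g\ge2^{j+1}\}}$ and $\sum_j4^j\mathbf 1_{\{g\ge2^j\}}\le\frac43g^2$, we obtain \eqref{trace}.

\Step5 We prove the left inequality. Put $\eps:=10^{-4}$ and $\lambda:=\eps r$. Let $I$ be as in Step 4 and $0\ne g\in W_0^{1,2}(I)$. Using $|\lambda D'(g^2)'|\le\frac12g'^2+2\lambda^2D'^2g^2$ in \eqref{Q}, and then \eqref{trace}, we get
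\[
Q_\lambda(g)\ge\frac12\int g'^2\dd x-\eps\int g^2\dd\mathfrak a+\eps\int g^2\dd\mathfrak b\ge\Big(\frac12-3200\eps\Big)\int g'^2\dd x>0.
\]
Suppose $\theta(t,\lambda)\ge n\pi$. Then there are $n$ disjoint open intervals $I\subseteq(0,L)$ such that $f$ vanishes at both ends of $I$, but not identically on $I$. By \eqref{weak}, $Q_\lambda(f\mathbf 1_I)=0$. So each of them contains a critical interval, and $N(r,t)\ge n$.
\end{proof}

\section{The mass of intervals away from the origin}\label{S4}

We first show that $\Pi(r,t)$ measures the size of the Weyl disks. The following estimate is in the spirit of \cite{JL,KKL}.

\begin{lemma}\label{volt}
Suppose $|z|^2\det\Omega(s,t)\le R^2$. Then every solution $y$ of \eqref{sys} satisfies
\[
\int_s^ty^*Hy\asymp y(s)^*\Omega(s,t)y(s)\asymp y(t)^*\Omega(s,t)y(t),
\]
with constants depending only on $R$.
\end{lemma}
\begin{proof}
In $L^2((s,t),\mathbb C^2)$ we have $(I-z\mathcal V)H^{1/2}y=H^{1/2}y(s)$, where $\mathcal V$ is the Volterra operator with kernel $H(u)^{1/2}JH(v)^{1/2}$, $v<u$. Put $k(u):=\int_s^u\tr(H(u)JH(v)J^\top)\dd v$. Then $|\mathcal V\varphi(u)|^2\le k(u)\int_s^u|\varphi|^2$ and $\int_s^tk=\det\Omega(s,t)$. By induction, $\|\mathcal V^n\|^2\le(\det\Omega(s,t))^n/n!$. So $I-z\mathcal V$ and its inverse are bounded in terms of $R$. This proves the first relation. For the second, integrate from $t$.
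\end{proof}

\begin{lemma}\label{prod}
Let $t\in[\hat t(r),b)$ and $R\ge1$. Then
\begin{align}
K_t(z,z)&\lesssim\Pi(r,t)^C/P(r),&&|z|\le Rr,\label{prod1}\\
K_t(z,z)&\gtrsim\Pi(r,t)^c/P(r),&&|z|\le3r,\ \IM z\ge r/3.\label{prod2}
\end{align}
The constants in \eqref{prod1} depend only on $R$, and those in \eqref{prod2} are universal.
\end{lemma}
\begin{proof}
Write $K(s):=K_s(z,z)$. By Lemma \ref{volt}, $K(t_1)\asymp\omega_2(t_1)=1/P(r)$. Let $j\ge1$ and $t_j<s\le t_{j+1}$, $s<b$. Put
\[
\Omega_-:=\Omega(t_{j-1},t_j),\qquad\Omega_+:=\Omega(t_j,s),\qquad Y:=\RE\big(y(t_j,z)y(t_j,z)^*\big),
\]
where the real part is taken entrywise. Lemma \ref{volt} gives
\[
\tr(Y\Omega_-)\lesssim K(t_j),\qquad K(s)-K(t_j)\asymp\tr(Y\Omega_+).
\]
Hence $Y\lesssim K(t_j)\Omega_-^{-1}$ as quadratic forms. By \eqref{lag}, $\det(Y\Omega_-)=(K(t_j)\IM z/r)^2$. So in the situation of \eqref{prod2} we even have $Y\asymp K(t_j)\Omega_-^{-1}$. With $d:=\tr(\Omega_-^{-1}\Omega_+)$, it follows that
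\[
\log\frac{K(s)}{K(t_j)}\lesssim\log(1+d),
\]
with $\asymp$ in the situation of \eqref{prod2}. Finally,
\[
1+d\le r^2\det\Omega(t_{j-1},s)=\det(I+\Omega_-^{-1}\Omega_+)\le(1+d)^2.
\]
Take $s=\min\{t_{j+1},t\}$ and sum over the finitely many $j$ with $t_j<t$.
\end{proof}

By \eqref{prod1} and (W), we have $\Pi(r,t)\to\infty$ as $t\to b$.

\begin{proof}[Proof of Theorem \ref{B}]
Write $T=T(r)$ and $\kappa_1:=10^4\kappa$. Proposition \ref{count} has two consequences.
\begin{itemize}
\item[(a)] If $\omega_2(t)>0$ and $N(\kappa r,t)\le N(r/\kappa,t)=:n$, then $\theta(t,r/3)\ge n\pi$ and $\theta(t,3r)<(n+1)\pi$. So $y_1(t,\cdot)$ has no zero in $(r/3,3r)$.
\item[(b)] If $t>T$ and $n:=N(\kappa r,t)$, then $\theta(t,r/\kappa_1)<n\pi\le\theta(t,\kappa_1r)$. So $y_1(t,\cdot)$ has a zero in $[r/\kappa_1,\kappa_1r]$.
\end{itemize}

\Step1 We prove the upper bound. By continuity of $\Pi(r,\cdot)$, it suffices to show that $\mu_H([r/2,2r])\lesssim P(r)\Pi(r,t)^{-c}$ whenever $N(\kappa r,t)\le N(r/\kappa,t)$. For $t\le\hat t(r)$ this follows from \eqref{rei}. Let $t>\hat t(r)$.

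By means of $w=(z-ir)/(z+ir)$, regard $\frac r{P(r)}\IM q_H$ and $\frac r{P(r)}\IM q_t$ as nonnegative harmonic functions on the unit disk. Let $\sigma$ and $\sigma_t$ be their boundary measures, and identify the circle with $\R\cup\{\infty\}$. On $\R$,
\[
\dd\sigma(x)=\frac1{P(r)}\,\frac{r^2}{x^2+r^2}\dd\mu_H(x).
\]
If $|w|\le\frac12$, then $|z|\le3r$ and $\IM z\ge r/3$. By (W) and \eqref{prod2}, the two harmonic functions differ there by $O(\eta)$, where $\eta:=\Pi(r,t)^{-c}\le1$. Hence the $k$-th Fourier coefficient of $\sigma-\sigma_t$ is $O(2^{|k|}\eta)$. Together with \eqref{rei}, this also shows that $\sigma_t$ has total mass $O(1)$.

Consider
\[
\phi(x):=\frac{(x+r)^2}{2(x^2+r^2)}=\frac{1-\IM w}2.
\]
We have $\phi\ge0.9$ on $[r/2,2r]$, and $0\le\phi\le0.8$ outside $(r/3,3r)$. By (a), $\sigma_t$ has no mass in $(r/3,3r)$. The power $\phi^n$ is a trigonometric polynomial of degree $n$, and the moduli of its coefficients have sum at most $1$. Therefore
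\[
0.9^n\,\sigma([r/2,2r])\le\int\phi^n\dd\sigma\lesssim0.8^n+2^n\eta.
\]
Take the largest $n\ge0$ with $2.5^n\eta\le1$. Then $\sigma([r/2,2r])\lesssim(8/9)^n\lesssim\eta^{c}$, as required.

\Step2 For the lower bound we may assume $T<b$. Put $T':=\max\{T,\hat t(r)\}$, so that $\Pi(r,T')=\Pi(r)$. Set
\[
\alpha:=\frac r{4\kappa_1},\quad\lambda_1:=\frac r{3\kappa_1},\quad\lambda_2:=\frac r{2\kappa_1},\quad\lambda_3:=2\kappa_1r,\quad\beta:=3\kappa_1r.
\]
Let $t^*$ be the first point with $\theta(t,\beta)-\theta(t,\alpha)=\pi$, and put $t^*:=b$ if there is none. In Steps 3 and 4 we show that
\begin{equation}\label{claim}
t^*<b,\qquad\Pi(r,t^*)\lesssim\Pi(r)^C.
\end{equation}
Assume this for the moment. We have $y(t^*,\beta)=\zeta y(t^*,\alpha)$ for some $\zeta\ne0$, and hence $K_{t^*}(\alpha,\beta)=0$ by \eqref{lag}. Put
\[
f:=\big(y(\cdot,\beta)-\zeta y(\cdot,\alpha)\big)\mathbf 1_{[a,t^*]},\qquad g:=\big(\beta y(\cdot,\beta)-\zeta\alpha y(\cdot,\alpha)\big)\mathbf 1_{[a,t^*]}.
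\]
This pair is as in (U). The two summands of $f$ are orthogonal, and they have positive norm because $\omega_2(t^*)>0$. Therefore
\[
\Big\|g-\frac{\alpha+\beta}2f\Big\|=\frac{\beta-\alpha}2\|f\|>0.
\]
Apply Lemma \ref{quasi} with $d'=\beta/2$, and \eqref{prod1} at the point $\max\{t^*,\hat t(r)\}$. We obtain
\[
\mu_H\big([\alpha/2,\beta+\alpha/2]\big)\gtrsim P(r)\Pi(r,t^*)^{-C}.
\]
Together with \eqref{claim}, this is the lower bound in \eqref{B1}, with $R=8\kappa_1$.

\Step3 If $t^*\le T'$, then \eqref{claim} is trivial. So assume $T'<t^*$, and let $T'<t<t^*$. By \eqref{lag}, $m_t(z):=y_2(t,z)/y_1(t,z)$ is a meromorphic Herglotz function. It equals $-\cot\theta(t,\cdot)$ on $\R$. By (b), it has a pole $\lambda_0\in[r/\kappa_1,\kappa_1r]$. Since $\theta(t,\beta)-\theta(t,\alpha)<\pi$, this is its only pole in $[\alpha,\beta]$, and $m_t$ omits some real value on $[\alpha,\beta]$.

Compose $m_t$ with the automorphism of the upper half-plane that sends this value to $\infty$ and $m_t(ir)$ to $i$. The result is a Herglotz function $F$ with $F(ir)=i$ whose measure has no mass in $[\alpha,\beta]$. For $x\in[\lambda_1,\lambda_3]$ and $v\in\R\setminus[\alpha,\beta]$ we have $|v-x|\asymp|v-ir|$. So the integral representation of $F$ gives
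\[
F'(x)\asymp\frac{\IM F(ir)}r=\frac1r,\qquad|F(x)-i|\lesssim1,\qquad x\in[\lambda_1,\lambda_3].
\]
Thus $F(\lambda_1)<F(\lambda_2)<F(\lambda_0)<F(\lambda_3)$ are bounded, and their mutual distances are $\asymp1$.

Undoing the automorphism, we have $m_t=\xi+d/(F(\lambda_0)-F)$ with $\xi=\xi(t)\in\R$ and $d=d(t)>0$. Put $v_j:=m_t(\lambda_j)$ for $j=1,2,3$. Then $v_3<v_1<v_2$ and
\begin{equation}\label{dist}
v_2-v_1\asymp v_1-v_3\asymp\IM m_t(ir)\asymp d,\qquad|m_t(ir)-v_3|\lesssim d.
\end{equation}
In particular, the ratio $X(t):=(v_2-v_1)/(v_1-v_3)$ satisfies $X(t)\asymp1$ on $(T',t^*)$, with universal constants.

\Step4 We show that $\log X$ grows at least as fast as $\log K_t(ir,ir)$, up to a constant factor. Let $h[v]:=(1,\overline v)H(t)(1,v)^\top\ge0$. By \eqref{sys}, the functions $v_j(t)$ satisfy $v_j'=\lambda_jh[v_j]$. For real $v$, $h[v]$ is a quadratic polynomial with leading coefficient $h_2$, so
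\[
\frac{h[v_2]-h[v_1]}{v_2-v_1}-\frac{h[v_1]-h[v_3]}{v_1-v_3}=h_2\,(v_2-v_3).
\]
Consequently,
\[
(\log X)'=\lambda_1h_2\,(v_2-v_3)+\frac{(\lambda_2-\lambda_1)h[v_2]}{v_2-v_1}+\frac{(\lambda_3-\lambda_1)h[v_3]}{v_1-v_3}\gtrsim\frac rd\big(h[v_2]+h[v_3]\big).
\]
By \eqref{dist}, the vector $(1,m_t(ir))$ is a linear combination of $(1,v_2)$ and $(1,v_3)$ with bounded coefficients. Using \eqref{lag}, we get
\[
\partial_t\log K_t(ir,ir)=\frac{r\,h[m_t(ir)]}{\IM m_t(ir)}\lesssim\frac rd\big(h[v_2]+h[v_3]\big)\lesssim(\log X)'.
\]
Since $X\asymp1$, integration gives $K_t(ir,ir)\lesssim K_{T'}(ir,ir)$ for $T'<t<t^*$. By (W), this forces $t^*<b$. Now \eqref{prod2} and \eqref{prod1} give $\Pi(r,t^*)^c\lesssim\Pi(r,T')^C$, which is \eqref{claim}.
\end{proof}

\subsection*{Behavior of one-sided tails}

For rapid decay, constants in the exponent do not matter. Theorem \ref{B} therefore gives exact criteria, with no assumption about $\mu_H$ on the other half-axis.

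\begin{corollary}
Let $H$ be a Hamiltonian and $\gamma>0$.
\begin{itemize}
\item[\rm(i)] $\int_1^\infty x^n\dd\mu_H(x)<\infty$ for all $n$ if and only if $\lim_{r\to\infty}\frac{\log\Pi(r)}{\log r}=\infty$.
\item[\rm(ii)] $\int_1^\infty e^{\eps x^\gamma}\dd\mu_H(x)<\infty$ for some $\eps>0$ if and only if $\liminf_{r\to\infty}r^{-\gamma}\log\Pi(r)>0$.
\item[\rm(iii)] $\int_{(0,1)}e^{\eps x^{-\gamma}}\dd\mu_H(x)<\infty$ for some $\eps>0$ if and only if $\liminf_{r\to0}r^{\gamma}\log\Pi(r)>0$.
\end{itemize}
\end{corollary}
\begin{proof}
By \eqref{MP} and monotonicity of $P$, we have $|\log P(r)|=O(1+|\log r|)$. Sufficiency follows by summing the first estimate in \eqref{B1} over dyadic $r$. Necessity follows from the second estimate and Chebyshev's inequality.
\end{proof}

\section{Reformulation for Krein strings}\label{S5}

Let $S[L,\mathfrak m]$ be a Krein string of infinite total mass, and let $\mu_S$ be the measure of its principal Titchmarsh--Weyl coefficient. Denote by
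\[
\hat m(t):=\inf\{x>0\mid\mathfrak m([0,x))\ge t\}
\]
the point at which the mass reaches $t$. Then $\mu_S=\mu_H$ for $H=\left(\begin{smallmatrix}\hat m^2&\hat m\\\hat m&1\end{smallmatrix}\right)$ on $[0,\infty)$, see \cite[Section 6]{Rei}. In this case Theorem \ref{A} needs no determinants.

\begin{theorem}
Set
\[
\frac1{M_S(r)}:=\inf\Big\{t>0\ \Big|\ t\big(\hat m(t)-\hat m(t/2)\big)\ge\frac1r\Big\}.
\]
Then $\log\mu_S([0,r])/\log r$ and $\log M_S(r)/\log r$ have the same upper limit and the same lower limit as $r\to0$. If one of $\mu_S([0,r])$ and $M_S(r)$ is doubling for $r\to0$, for $r\to\infty$, or on $(0,\infty)$, then $\mu_S([0,r])\asymp M_S(r)$ in that range.
\end{theorem}
\begin{proof}
By Theorem \ref{A} and the proof of Theorem \ref{SL}, it suffices to show that $M(r)\le M_S(r)\le2M(Cr)$. Here $\omega_2(t)=t$ and
\[
\det\Omega(s,t)=\iint_{s<v<v'<t}\big(\hat m(v')-\hat m(v)\big)^2\dd v\dd v'.
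\]
For a block, this is at most $t^2(\hat m(t)-\hat m(t/2))^2$. This gives the first inequality.

Conversely, suppose $t(\hat m(t)-\hat m(t/2))\ge1/r$. Then $\hat m(\sqrt2u)-\hat m(u)\ge1/(2rt)$ for $u=t/2$ or for $u=t/\sqrt2$. With $s:=2^{-1/4}u$, the block $[s,2s]$ satisfies
\[
\det\Omega(s,2s)\ge\frac{(u-s)(2s-\sqrt2u)}{4r^2t^2}\gtrsim\frac1{r^2}.
\]
Hence $\tau(Cr)\le2s\le2t$, which gives the second inequality.
\end{proof}

\end{document}
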